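\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RO}{\operatorname{RO}}
\newcommand{\setm}{\setminus}
\newcommand{\subs}{\subseteq}
\def\<{\langle}
\def\>{\rangle}

\title{On resolvability of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a space we mean a $T_0$-space without isolated points. A space is neat if each of its non-empty open sets has the cardinality of the whole space.

The $n$th power of a neat space is always $n!$-resolvable. We prove that the following are jointly consistent, relative to two supercompact cardinals.
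\begin{enumerate}[(i)]
\item There is a neat 0-dimensional $T_2$-space $X$ such that no power $X^n$ is $(n!+1)$-resolvable. In particular, $X^2$ is not 3-resolvable.
\item For every family $\{Q_k\}$ of spaces there are 0-dimensional $T_2$-spaces $Y_k$ such that, for every finite $F$ and every cardinal $\tau$, the product $\prod_{k\in F}Y_k$ is $\tau$-resolvable iff $\prod_{k\in F}Q_k$ is.
\end{enumerate}
A Hausdorff space with the powers described in (i) exists whenever CH holds and there are infinitely many measurable cardinals. These results answer, consistently, questions of Pavlov, of Juh\'asz, Soukup and Szentmikl\'ossy, and of Lipin.
\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{$\tau$-resolvable} if it has $\tau$ pairwise disjoint dense subsets. It is \emph{neat} (or isodyne) if $|U|=|X|$ for every non-empty open $U \subs X$. Malykhin observed in \cite{Ma} that the square of a neat space $X$ is 2-resolvable: if $X$ is well-ordered in type $|X|$, then the sets above and below the diagonal are both dense. Under CH he also found a countable $T_1$-space whose square is not 4-resolvable. Whether the two triangles can always be improved on, at least in spaces with good separation properties, has been asked in several forms.

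\begin{enumerate}[(Q1)]
\item Is there a neat Hausdorff, or regular, space whose square is not 3-resolvable, or at least not $\omega$-resolvable? (Pavlov \cite{Pa}; see also the introduction of \cite{Li1}.)

\smallskip

\item Is there any neat space whose square is not 3-resolvable? (Juh\'asz, Soukup and Szentmikl\'ossy \cite[Problem 2.4]{JSS}.)

\smallskip

\item Are there a neat Hausdorff, or regular, space $X$, a cardinal $\tau\ge3$ and $n\ge2$ such that $X^{n+1}$ is $\tau$-resolvable and $X^n$ is not? (Lipin \cite{Li2}.)
\end{enumerate}

As we shall see, under CH a known Ramsey property of ultrafilters gives a $T_1$ example for (Q2). So the real difficulty lies in the separation axioms, and here the known results point the other way. Lipin proved that a product of two countable Hausdorff spaces is $\omega$-resolvable \cite{Li1}, and that so is a product of two neat regular spaces of size $\omega_1$ \cite{Li2}. Tychonov spaces with irresolvable product were obtained from measurable cardinals by Be\v{s}lagi\'c and Levy \cite{BL} for two factors, and in \cite{JSS} for any finite number of factors. By Malykhin's argument, however, such factors cannot be neat spaces of the same size.

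Malykhin's argument also shows that $X^n$ is $n!$-resolvable for every neat $X$. We prove that this bound can be attained for all $n$ at once, and that it is one instance of a general phenomenon.

\begin{enumerate}
\item If CH holds and there are infinitely many measurable cardinals, then there is a neat Hausdorff space $X$ such that, for each $n\ge1$, the power $X^n$ is $n!$-resolvable but not $(n!+1)$-resolvable.

\smallskip

\item Relative to two supercompact cardinals, it is consistent that such an $X$ is 0-dimensional and $T_2$, hence Tychonov.

\smallskip

\item In the model of (2), separation axioms put no restriction on the resolvability of finite products. Any family of spaces is the image, under continuous open maps, of a family of 0-dimensional $T_2$-spaces whose finite products have exactly the same resolvability properties.
\end{enumerate}

Thus (Q1)--(Q3) consistently have affirmative answers, even for Tychonov spaces. Malykhin had asked whether his irresolvable product of $T_1$-spaces can be made Hausdorff or regular, and this is the question treated in \cite{BL,JSS}. Statement (3) answers the same question for every degree of resolvability and all spaces simultaneously. We stress that our results use large cardinals, and we have not determined their exact consistency strength.

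In Section 2 we prove (1), and derive (2) and (3) from a principle about maps that we call CC. In Section 3 we construct the maps required by CC, using a Prikry type forcing as a topological tool. Section 4 gives the model.

\section{Canonical maps and neat powers}

From now on every space is $T_0$ and has no isolated points. We begin with the lower bound, which is due to Malykhin \cite{Ma} for $n=2$ and to Lipin \cite{Li1} in general.

\begin{proposition}\label{pr:lower}
If $X$ is neat then $X^n$ is $n!$-resolvable.
\end{proposition}

\begin{proof}
Well-order $X$ in type $|X|$. Every non-empty open set is unbounded, so each of the $n!$ possible orderings of the coordinates of an injective $n$-tuple occurs in every non-empty open box.
\end{proof}

For a free ultrafilter $\mathcal U$ on $\omega$, let $Q(\mathcal U)$ be the $T_1$-space $\<\omega,\mathcal U\cup\{\emptyset\}\>$. The next lemma is a form of the partition property of non-isomorphic selective ultrafilters, see Blass \cite{Bl}. We give a direct proof.

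\begin{lemma}[CH]\label{lm:uf}
There are free ultrafilters $\mathcal U_k$ $(k<\omega)$ on $\omega$ such that $\prod_{k<n}Q(\mathcal U_k)$ is not $(n!+1)$-resolvable for any $n\ge1$.
\end{lemma}

\begin{proof}
List in type $\omega_1$ all colorings $c:\omega^n\to n!+1$, for all $n \ge 1$. For each $k$ we define a $\subs^*$-decreasing sequence $\<A_k^\alpha:\alpha<\omega_1\>$ of infinite sets.

At step $\alpha$, let $c:\omega^n\to n!+1$ be the $\alpha$th coloring, and let $A_k=\{a_k(0)<a_k(1)<\dots\}$ be an infinite set almost contained in all earlier $A_k^\beta$. For each permutation $\varrho$ of $n$, give the set $\{l_0<\dots<l_{n-1}\}$ the color
$$c\big(a_0(l_{\varrho(0)}),\dots,a_{n-1}(l_{\varrho(n-1)})\big).$$
By Ramsey's theorem some infinite $L$ is homogeneous for all these colorings. Split $L$ into disjoint infinite sets $L_0,\dots,L_{n-1}$. Put $A_k^\alpha=a_k[L_k]$ for $k<n$, and $A_k^\alpha=A_k$ for $k\ge n$. Then $c$ takes at most $n!$ values on $\prod_{k<n}A_k^\alpha$.

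Any free ultrafilters $\mathcal U_k\supseteq\{A_k^\alpha:\alpha<\omega_1\}$ are as required.
\end{proof}

The topological sum of the spaces $Q(\mathcal U_k)$ is the $T_1$ example for (Q2) mentioned above. To replace these spaces by better ones, we shall use the following kind of map.

\begin{definition}
A continuous open surjection $\pi:Y\to Q$ is \emph{$\delta$-canonical} if, for every function $c$ on $Y$ with at most $\delta$ values, there is an open $V\subs Y$ such that $\pi[V]=Q$ and, for $y\in V$, the value $c(y)$ depends only on $\pi(y)$.

We write CC for the statement that for every space $Q$ and every cardinal $\delta$ there is a $\delta$-canonical map from some 0-dimensional $T_2$-space onto $Q$.
\end{definition}

\begin{lemma}\label{lm:transfer}
If $\pi:Y\to Q$ is $\delta$-canonical and $\tau\le\delta$, then $Y$ is $\tau$-resolvable iff $Q$ is.
\end{lemma}

\begin{proof}
Since $\pi$ is open, preimages of dense sets are dense. Conversely, let $c:Y\to\tau$ have dense color classes. Choose $V$ as in the definition and $\bar c : Q \to \tau$ with $c=\bar c\circ\pi$ on $V$. If $O\subs Q$ is non-empty and open, then so is $V\cap\pi^{-1}[O]$. Hence $\bar c$ takes all $\tau$ values on $O$.
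\end{proof}

\begin{theorem}\label{tm:transfer}
Assume CC. For any family $\{Q_k:k<\gamma\}$ of spaces and any cardinal $\delta$ there are 0-dimensional $T_2$-spaces $Y_k$ and maps $\pi_k:Y_k\to Q_k$ such that, for every non-empty finite $F\subs\gamma$,
\begin{enumerate}[(i)]
\item the product map $\prod_{k\in F}\pi_k$ is $\delta$-canonical;
\item for every cardinal $\tau$, $\prod_{k\in F}Y_k$ is $\tau$-resolvable iff $\prod_{k\in F}Q_k$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\delta>\sum_k|Q_k|$. Recursively choose $\pi_k:Y_k\to Q_k$ to be $\delta_k$-canonical, where $\delta_k=2^{\delta+\sum_{l<k}|Y_l|}$.

Let $c:\prod_{k\in F}Y_k\to\delta$. We choose open sets $V_k\subs Y_k$ with $\pi_k[V_k]=Q_k$ by downward recursion on $k\in F$; all indices below range over $F$. Suppose that on $\prod_{l\le k}Y_l\times\prod_{l>k}V_l$ the function $c$ depends only on the $y_l$ for $l\le k$ and the $\pi_l(y_l)$ for $l>k$. Then each $y_k\in Y_k$ determines a function
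$$\prod_{l<k}Y_l\times\prod_{l>k}Q_l\to\delta.$$
There are at most $\delta_k$ such functions, so on a suitable $V_k$ this function depends only on $\pi_k(y_k)$. In the end, $\prod_{k\in F}V_k$ witnesses (i).

Lemma \ref{lm:transfer} now gives (ii) for $\tau\le\delta$. In particular, neither product is $\delta$-resolvable, and this gives (ii) for $\tau>\delta$.
\end{proof}

The spaces $Y_k$ just obtained are not required to have the same size. We correct this by means of measurable cardinals.

A \emph{measure} on $\kappa$ is a free $\kappa$-complete ultrafilter. Given measures $\nu_i$ on finitely many distinct measurable cardinals $\kappa_i$, a \emph{rectangle} is a product $\prod_iA_i$ with $A_i\in\nu_i$. We shall often use the following standard fact.

\begin{lemma}\label{lm:rect}
A function on a rectangle that takes fewer than $\min_i\kappa_i$ values is constant on a subrectangle.
\end{lemma}

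\begin{proof}
Let $\kappa_i$ be the largest of the cardinals. Fixing the $i$th coordinate gives a function of the other coordinates, and there are fewer than $\kappa_i$ such functions. So on a set in $\nu_i$ we always get the same one. Now use induction.
\end{proof}

\begin{lemma}\label{lm:pad}
Let $Q_k$ $(k<\omega)$ be $T_1$-spaces with underlying set $\omega$, and let $\pi_k:Y_k\to Q_k$ be maps all of whose finite products are $\omega$-canonical. Suppose that there are infinitely many measurable cardinals above $\sum_k|Y_k|$. Then there are neat spaces $X_k$, all of the same cardinality, and maps $\varphi_k:X_k\to Q_k$ all of whose finite products are $\omega$-canonical. Moreover:
\begin{enumerate}[(i)]
\item if $\pi_k$ is the identity, then any two points of $X_k$ are separated by a clopen set;
\item if $Y_k$ is 0-dimensional and $T_2$, then so is $X_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
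Take an increasing $\omega$-sequence of measurable cardinals above $\sum_k|Y_k|$, with supremum $\sigma$, and fix a measure on each. Split it into disjoint subsequences $\<\sigma_{k,l}:l<\omega\>$ for $k<\omega$. Let
$$T_k=\bigcup_{m<\omega}\prod_{l<m}\sigma_{k,l}.$$
We give $T_k$ the topology of diagonal Prikry forcing. Its basic open sets are
$$U(t,\vec A)=\{t'\in T_k: t\subs t'\text{ and }t'(l)\in A_l\text{ for }|t|\le l<|t'|\},$$
where each $A_l\subs\sigma_{k,l}$ has measure one.

These sets are closed. Indeed, if $t'\notin U(t,\vec A)$, then no extension of $t'$ lies in $U(t,\vec A)$, unless $t'\subsetneq t$. In that case it suffices to take a neighbourhood of $t'$ that forbids the value $t(|t'|)$. As $T_k$ is clearly $T_0$, it is 0-dimensional and $T_2$.

Now put
$$X_k=\{\<y,t\>\in Y_k\times T_k:\pi_k(y)=|t|\},\qquad\varphi_k(y,t)=\pi_k(y).$$
Then (ii) is clear. So is (i), because in that case the projection of $X_k$ to $T_k$ is injective.

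For a non-empty open $V\subs Y_k$, the set $X_k\cap(V\times U(t,\vec A))$ is mapped by $\varphi_k$ onto the infinite open set $\pi_k[V]\setm|t|$. It has at least $\sigma_{k,m-1}$ points for each $m>|t|$ in $\pi_k[V]$. Thus $\varphi_k$ is a continuous open surjection, and $X_k$ is neat of size $\sigma$.

Let $F$ be finite and let $c:\prod_{k\in F}X_k\to\omega$. Each $\vec t\in\prod_{k\in F}T_k$ determines a function
$$c_{\vec t}\,:\prod_{k\in F}\pi_k^{-1}(|t_k|)\to\omega,$$
and the number of such functions is less than every $\sigma_{k,l}$. Apply Lemma \ref{lm:rect} to each of the countably many tuples of lengths, and intersect the resulting sets of measure one. This gives sets $U_k=U(\emptyset,\vec A_k)$ such that, for $\vec t\in\prod_{k\in F}U_k$, the function $c_{\vec t}$ depends only on the lengths $|t_k|$.

So, as long as each $t_k\in U_k$, the value of $c$ is a function $c'(\vec y)$ of $\vec y\in\prod_{k\in F}Y_k$ alone. Choose an open $V\subs\prod_{k\in F}Y_k$ that maps onto $\prod_{k\in F}Q_k$ and on which $c'$ factors through $\prod_{k\in F}\pi_k$. The points of $\prod_{k\in F}X_k$ with $\vec y\in V$ and $\vec t\in\prod_{k\in F}U_k$ form the required open set.
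\end{proof}

\begin{theorem}\label{tm:powers}
Assume CH.
\begin{enumerate}[(i)]
\item If there are infinitely many measurable cardinals, then there is a neat Hausdorff space $X$ such that, for every $n\ge1$, the power $X^n$ is $n!$-resolvable and not $(n!+1)$-resolvable.

\smallskip

\item If CC holds and there is a proper class of measurable cardinals, then there is such an $X$ that is 0-dimensional and $T_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Q_k=Q(\mathcal U_k)$ be the spaces of Lemma \ref{lm:uf}. For (i) let $\pi_k$ be the identity of $Q_k$, and for (ii) take $\pi_k$ from Theorem \ref{tm:transfer}. Let $X$ be the topological sum of the spaces $X_k$ given by Lemma \ref{lm:pad}. Then $X$ is neat and has the stated separation properties.

By Proposition \ref{pr:lower}, $X^n$ is $n!$-resolvable. By Lemmas \ref{lm:uf} and \ref{lm:transfer}, its open subspace $\prod_{k<n}X_k$ is not $(n!+1)$-resolvable, so neither is $X^n$.
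\end{proof}

\section{Constructing canonical maps}

The maps required by CC will be obtained from a compactness property of an inaccessible cardinal. To state it we recall some terminology from forcing.

Stronger conditions are smaller. We write $\RO(B)$ for the complete Boolean algebra of a forcing $B$, and $e(p)$ for the image of $p\in B$ in $\RO(B)$. We say that $p$ \emph{decides} $b\in\RO(B)$ if $e(p)\le b$ or $e(p)\le-b$.

A forcing $B$ is of \emph{Prikry type} if it comes with a second order $\le^*$, contained in $\le$ and called \emph{direct extension}, such that for all $p\in B$ and $b\in\RO(B)$ some $p'\le^*p$ decides $b$. It is \emph{weakly $\lambda$-closed} if every $\le^*$-decreasing sequence of length less than $\lambda$ has a $\le^*$-lower bound. Let $\mathcal D_\lambda(B)$ be the family of non-empty downward directed subsets of $B$ of size less than $\lambda$.

\begin{definition}
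$R(\lambda)$ is the following statement: $\lambda$ is inaccessible, and for every weakly $\lambda$-closed Prikry type forcing $B$ there is a Boolean homomorphism
$$\Phi:\mathcal P(\mathcal D_\lambda(B))\to\RO(B)$$
which preserves joins of fewer than $\lambda$ sets and satisfies $\Phi(\{D:p\in D\})\ge e(p)$ for all $p\in B$.
\end{definition}

\begin{theorem}\label{tm:cover}
Assume that $R(\lambda)$ holds and that there are at least $\lambda$ measurable cardinals above $\lambda$. Then for every space $Q$ with $|Q|<\lambda$ and every $\delta<\lambda$ there is a $\delta$-canonical map from a 0-dimensional $T_2$-space onto $Q$.
\end{theorem}

The proof takes up the rest of this section. Fix a base $\{O_i:i\in I\}$ of $Q$ with $|I|<\lambda$, distinct measurable cardinals $\kappa_i>\lambda$ for $i\in I$, and a measure $\nu_i$ on each $\kappa_i$. Put
$$\kappa=\sup_{i\in I}\kappa_i,\qquad\mu=2^\kappa,\qquad\Lambda=\mathcal P(\mu).$$

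Our space will consist of ultrafilters on $\RO(B)$, for a forcing $B$ with two ingredients. The first is a product, in the style of Magidor \cite{Mg}, of one-point Prikry forcings, one for each $O_i$. A point over $q$ will give a value to the $i$th coordinate exactly when $q\in O_i$. Direct extensions give no new values, so they lose no fibres. The second ingredient is a set of Cohen coordinates, used to remove null sets as in Kunen's construction of maximal independent families \cite{Ku}. The Cohen conditions are allowed to depend on the Prikry coordinates, so that the combined forcing is still of Prikry type.

A \emph{stem} is a finite function $t$ with $\dom t\subs I$ and $t(i)\in\kappa_i$ for $i\in\dom t$.

\begin{definition}
$B$ consists of all triples $p=\<s,\vec A,f\>$ such that:
\begin{enumerate}[(a)]
\item $s$ is a stem and $\vec A=\<A_i:i\in I\setm\dom s\>$ with $A_i\in\nu_i$. We let $T(p)$ be the set of stems $t\supseteq s$ with $t(i)\in A_i$ for all $i\in\dom t\setm\dom s$;
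\item $f=\<f_t:t\in T(p)\>$, where each $f_t$ is a partial function from $\Lambda$ to $2$ of size less than $\lambda$, and $t\subs t'$ implies $f_t\subs f_{t'}$.
\end{enumerate}
We denote the components of $p$ by $s^p$, $A_i^p$ and $f^p_t$. We put $p'\le p$ if $T(p')\subs T(p)$ and $f^{p'}_t\supseteq f^p_t$ for all $t\in T(p')$. We put $p'\le^*p$ if in addition $s^{p'}=s^p$.

For $J\subs I$, let $B_J=\{p\in B:\dom s^p\subs J\}$ with the inherited orders.
\end{definition}

Thus $B=B_I$. We write $e$ for the canonical map into $\RO(B)$, and $e_J$ for the one into $\RO(B_J)$. The largest condition is denoted by $\mathbf1$.

For $t\in T(p)$, let $p[t]$ be the condition obtained from $p$ by lengthening its stem to $t$ and restricting $\vec A$ and $f$. If $r\le p$, then $r\le^*p[s^r]$. For finite $a\subs I\setm\dom s^p$, let
$$T_a(p)=\{t\in T(p):\dom t=\dom s^p\cup a\},$$
which we identify with the rectangle $\prod_{i\in a}A_i^p$. Finally, let $\supp p=\bigcup_t\dom f^p_t$. This is a set of size at most $\kappa$.

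\begin{lemma}\label{lm:prikry}
Each $B_J$ is a weakly $\lambda$-closed forcing of Prikry type.
\end{lemma}

\begin{proof}
Lower bounds of short $\le^*$-decreasing sequences are obtained by intersecting the sets $A_i$ and taking unions of the functions $f_t$. Next we prove an amalgamation property.

\smallskip

\noindent\emph{Claim. Let $p=\<s,\vec A,f\>$, let $a\subs I\setm\dom s$ be finite, and let $p_t\le^*p[t]$ for each $t\in T_a(p)$. Then there is $p'\le^*p$ with $p'[t]\le^*p_t$ for all $t\in T_a(p')$.}

\smallskip

For $i\notin a\cup\dom s$ put $a_i=\{j\in a:\kappa_j<\kappa_i\}$. To each $v\in\prod_{j\in a\setm a_i}A_j$ assign the set
$$\bigcap\Big\{A_i^{p_{s\cup u\cup v}}:u\in\prod_{j\in a_i}A_j\Big\}\in\nu_i.$$
This assignment has at most $2^{\kappa_i}$ values. By Lemma \ref{lm:rect} it has a constant value $A'_i$ on a subrectangle. Intersecting these subrectangles over all $i$, we get sets $A'_j\subs A_j$ of measure one, for $j\in a$, such that $A'_i\subs A_i^{p_t}$ whenever $t$ takes its values on $a$ in the sets $A'_j$.

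Let $p'$ have stem $s$ and sets $\vec A'$. For $v\in T(p')$ with $a\subs\dom v$, put $f'_v=f^{p_t}_v$, where $t=v\restriction(\dom s\cup a)$. For all other $v$ put $f'_v=f_v$. Since always $f'_v\supseteq f_v$, the function $f'$ is monotone, and $p'$ is as claimed.

\smallskip

Now let $p\in B_J$ and $b\in\RO(B_J)$. We build a $\le^*$-decreasing sequence below $p$ that deals in turn with each finite $a\subs J\setm\dom s^p$. Given the current condition $p'$, choose for each $t\in T_a(p')$ a direct extension of $p'[t]$ that decides $b$, if there is one, and $p'[t]$ itself otherwise. Amalgamate these conditions. Then shrink the rectangle by Lemma \ref{lm:rect}, so that the same one of the three possible outcomes occurs for all remaining $t$.

Let $p^*$ be a $\le^*$-lower bound of the sequence. For each $a$, one of the following holds for all $t\in T_a(p^*)$:
\begin{itemize}
\item $e_J(p^*[t])\le b$;
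\item $e_J(p^*[t])\le-b$;
\item no direct extension of $p^*[t]$ decides $b$.
\end{itemize}
Some $r\le p^*$ in $B_J$ decides $b$, so the third case fails for $a=\dom s^r\setm\dom s^p$. The set $\{p^*[t]:t\in T_a(p^*)\}$ is predense below $p^*$ in $B_J$, since any stem can be lengthened to cover $a$. Hence $p^*$ decides $b$.
\end{proof}

The following homomorphisms allow us to view ultrafilters on $\RO(B_J)$ as points of the Stone space of $\RO(B)$.

\begin{lemma}\label{lm:hom}
The formula
$$h_J(b)=\bigvee\{e_J(r):r\in B_J,\ e(r)\le b\}$$
defines a Boolean homomorphism $h_J:\RO(B)\to\RO(B_J)$. We have $h_J(e(p))=e_J(p)$ for $p\in B_J$, and $h_J(e(p))=0$ for $p\in B\setm B_J$.
\end{lemma}

\begin{proof}
The sets $E_b=\{r\in B_J:e(r)\le b\}$ are downward closed in $B_J$, and $E_b\cap E_{b'}=E_{b\wedge b'}$. So $h_J$ preserves meets. The sets $E_b$ and $E_{-b}$ are disjoint. Their union is dense in $B_J$, because $B$ is of Prikry type and $B_J$ is closed under direct extensions. So $h_J$ preserves complements.

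Suppose that $r\in B_J$ and $e(r)\le e(p)$, that is, every extension of $r$ in $B$ is compatible with $p$. If some $i\in\dom s^p$ were not in $\dom s^r$, then removing $s^p(i)$ from $A^r_i$ would give an extension of $r$ incompatible with $p$. Hence $s^p\subs s^r$, and in particular $p\in B_J$. This proves the last assertion.

Moreover, for each $t\in T(r)$, the compatibility of $r[t]$ with $p$ shows that $t\in T(p)$ and that $f^r_t\cup f^p_t$ is a function. Replacing each $f^r_t$ by this union gives a common extension of $r$ and $p$ in $B_J$. The same argument applies to every extension of $r$ in $B_J$, so $e_J(r)\le e_J(p)$. Thus $h_J(e(p))\le e_J(p)$ for $p\in B_J$. The reverse inequality is trivial.
\end{proof}

We now construct the fibres. This is the main step, and the only place where the homomorphisms given by $R(\lambda)$ are used.

\begin{lemma}\label{lm:fibre}
For every $J\subs I$ there is a set $P_J$ of ultrafilters on $\RO(B_J)$ with the following properties, where $[p]_J=\{u\in P_J:e_J(p)\in u\}$.
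\begin{enumerate}[(i)]
\item $[p]_J\ne\emptyset$ for every $p\in B_J$.
\item For all $u\in P_J$ and $i\in J$ there is $p\in B_J$ with $u\in[p]_J$ and $i\in\dom s^p$.
\item For all $p\in B_J$ and $S\subs P_J$ there is $p'\le^*p$ such that $[p']_J\subs S$ or $[p']_J\cap S=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ witness $R(\lambda)$ for $B_J$. For $D\in\mathcal D_\lambda(B_J)$, the union $g_D=\bigcup_{p\in D}s^p$ is a function. For each $i\in J$ the conditions $p$ with $i\in\dom s^p$ are dense, so $\Phi(\{D:i\in\dom g_D\})=1$. As $|J|<\lambda$, the family $\mathcal D=\{D:\dom g_D=J\}$ satisfies $\Phi(\mathcal D)=1$.

\medskip

\noindent\emph{Step 1: reducing the number of points.}
We need to have no more null sets than Cohen coordinates. We achieve this by the method of Engelking and Kar\l owicz \cite{EK}.

For each $D\in\mathcal D$, choose $w\in[\mu]^{\le\kappa}$ such that $\xi\mapsto\xi\cap w$ is injective on $\bigcup_{p\in D}\supp p$. For $p\in D$, let $p/w$ be the condition obtained from $p$ by renaming each Cohen coordinate $\xi$ as $\xi\cap w$. Call
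$$z(D)=\<w,\{p/w:p\in D\}\>$$
the \emph{type} of $D$, and let $Z$ be the set of all types. There are $\mu^\kappa=\mu$ choices for $w$. For each of them, at most $2^\kappa$ conditions have support contained in $\mathcal P(w)$. Hence $|Z|\le\mu$.

The function $g_D$ depends only on $z=z(D)$, so we denote it by $g_z$. Let $C_z$ be the set of those $p\in B_J$ that have an extension in some $D$ of type $z$. Note that $p\in C_z$ implies $s^p\subs g_z$. For $S\subs Z$ put
$$\Psi(S)=\Phi(\{D\in\mathcal D:z(D)\in S\}).$$
Then $\Psi$ is a homomorphism that preserves joins of fewer than $\lambda$ sets, and
\begin{equation}\label{eq:C}
\Psi(\{z:p\in C_z\})\ge e_J(p)\qquad\text{for all }p\in B_J.
\end{equation}

We claim that
\begin{equation}\label{eq:cent}
\text{any }p_1,\dots,p_m\in C_z\text{ have a common extension }r\text{ with }s^r\subs g_z.
\end{equation}
We may assume that each $p_l$ belongs to some directed set of type $z$. Fix one set $D$ of type $z$, and let $w$ be the first component of $z$. There are $p'_l\in D$ with $p'_l/w=p_l/w$. Choose $r'\in D$ below all the $p'_l$. Then $T(r')\subs T(p_l)$. For $t\in T(r')$ and $\xi\in\dom f_t^{p_l}$ we have
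$$f_t^{p_l}(\xi)=f_t^{r'/w}(\xi\cap w).$$
The right side does not depend on $l$, so $\bigcup_lf_t^{p_l}$ is a function. These unions, together with the stem and the sets of $r'$, form the required $r$.

\medskip

\noindent\emph{Step 2: assigning coordinates to null sets.}
Call $N\subs Z$ \emph{null} if $\Psi(N)=0$. Since $|\Lambda|=2^\mu$, we can list the null sets as $\<N_\xi:\xi\in\Lambda\>$ so that each occurs more than $\kappa$ times. Put $E_z=\{\xi:z\in N_\xi\}$. We want the point associated with $z$ to give the value $1$ to every coordinate in $E_z$, while keeping \eqref{eq:C}.

A \emph{pruning} of $p$ is a direct extension obtained by shrinking the sets $A_i$ and restricting $f$. Let $K(p)$ be the set of those $\xi$ that belong to the support of every pruning of $p$. Then
\begin{equation}\label{eq:K}
|K(p)|<\lambda.
\end{equation}
Indeed, suppose that $K'\subs K(p)$ has size $\lambda$. For each finite $a\subs I\setm\dom s^p$, the function $t\mapsto K'\cap\dom f^p_t$ on $T_a(p)$ has at most $2^\lambda$ values, so it is constant on a subrectangle. Prune $p$ to all these subrectangles at once. The support of the result meets $K'$ in a union of fewer than $\lambda$ sets of size less than $\lambda$. This is a contradiction.

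Now define
$$C_z^*=\{p\in C_z:K(p[t])\cap E_z=\emptyset\text{ whenever }t\in T(p)\text{ and }t\subs g_z\}.$$
We show that
\begin{equation}\label{eq:Cstar}
\Psi(\{z:p\in C_z^*\})\ge e_J(p)\qquad\text{for all }p\in B_J.
\end{equation}
Fix $p$. For finite $a\subs J$, let $Z_a$ be the set of those $z$ for which $t=g_z\restriction a$ lies in $T(p)$ and $K(p[t])\cap E_z\ne\emptyset$. Take any $r\in B_J$ with $a\subs\dom s^r$, and put $t=s^r\restriction a$. If $r\in C_z$, then $g_z\restriction a=t$. Hence $Z_a\cap\{z:r\in C_z\}$ is either empty or contained in $\bigcup\{N_\xi:\xi\in K(p[t])\}$, which is null by \eqref{eq:K}.

By \eqref{eq:C} it follows that $\Psi(Z_a)\wedge e_J(r)=0$. Such conditions $r$ are dense, so $Z_a$ is null. There are fewer than $\lambda$ sets $a$, so $\bigcup_aZ_a$ is null too. Now \eqref{eq:Cstar} follows from \eqref{eq:C}.

\medskip

\noindent\emph{Step 3: the ultrafilters.}
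Let $d_\xi$ be the condition with empty stem, with $A_i=\kappa_i$ for all $i$, and with $f_t=\{\<\xi,1\>\}$ for all $t$. We claim that any finitely many members of
$$C_z^*\cup\{d_\xi:\xi\in E_z\}$$
have a common extension in $B_J$.

Let $p_1,\dots,p_m\in C_z^*$, and let $E\subs E_z$ be finite. Take $r$ from \eqref{eq:cent} and put $t=s^r$. For each $l$ and each $\xi\in E$ we have $\xi\notin K(p_l[t])$, so some pruning of $p_l[t]$ has a support that omits $\xi$. Intersect the sets $A_i$ of these finitely many prunings with those of $r$. With stem $t$, these intersections and the functions
$$f_v=\bigcup_lf_v^{p_l}\cup(E\times\{1\})$$
form a condition below every $p_l$ and every $d_\xi$ with $\xi\in E$.

So we may choose an ultrafilter $u_z$ on $\RO(B_J)$ that contains $e_J(p)$ for all $p\in C_z^*$ and $e_J(d_\xi)$ for all $\xi\in E_z$. Put $P_J=\{u_z:z\in Z\}$.

The map $b\mapsto\Psi(\{z:b\in u_z\})$ is a Boolean endomorphism of $\RO(B_J)$. By \eqref{eq:Cstar}, its value at $e_J(p)$ is at least $e_J(p)$. By density, its value at any $b$ is then at least $b$. Applying this to $-b$ as well, we obtain
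\begin{equation}\label{eq:id}
\Psi(\{z:b\in u_z\})=b\qquad\text{for all }b\in\RO(B_J).
\end{equation}
This gives (i). For (ii), the condition $\mathbf1[g_z\restriction\{i\}]$ lies in $C_z$ and has empty support, so it lies in $C_z^*$.

To prove (iii), let $S'=\{z:u_z\in S\}$, and choose $p_1\le^*p$ that decides $\Psi(S')$. Replacing $S$ by its complement if necessary, we may assume that $e_J(p_1)\le\Psi(S')$. By \eqref{eq:id}, the set
$$N=\{z:e_J(p_1)\in u_z\}\setm S'$$
is null. Choose $\xi\notin\supp p_1$ with $N_\xi=N$, and obtain $p'\le^*p_1$ by adding $\<\xi,0\>$ to every $f_t^{p_1}$. Then $p'$ is incompatible with $d_\xi$. So if $e_J(p')\in u_z$, then $z\notin N$, and therefore $z\in S'$. That is, $[p']_J\subs S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:cover}]
For $q\in Q$ put $J(q)=\{i:q\in O_i\}$ and
$$Y_q=\{h_{J(q)}^{-1}[u]:u\in P_{J(q)}\}.$$
Let $Y=\bigcup_{q\in Q}Y_q$, considered as a subspace of the Stone space of $\RO(B)$. Then $Y$ is 0-dimensional and $T_2$, with basic clopen sets $V_b=\{y\in Y:b\in y\}$. We write $V_p$ for $V_{e(p)}$.

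For $p\in B$ put $O(p)=\bigcap\{O_i:i\in\dom s^p\}$, with $O(p)=Q$ if the stem is empty. Thus $q\in O(p)$ iff $p\in B_{J(q)}$. By Lemma \ref{lm:hom},
\begin{equation}\label{eq:trace}
h_{J(q)}^{-1}[u]\in V_p\quad\text{iff}\quad q\in O(p)\text{ and }u\in[p]_{J(q)}.
\end{equation}
Together with Lemma \ref{lm:fibre}(ii), this shows that for $y\in Y_q$
$$J(q)=\bigcup\{\dom s^p:y\in V_p\}.$$
Since $Q$ is $T_0$, the sets $Y_q$ are therefore pairwise disjoint. Define $\pi(y)=q$ for $y\in Y_q$. Then
$$\pi^{-1}[O_i]=\bigcup\{V_p:i\in\dom s^p\},$$
so $\pi$ is continuous. By \eqref{eq:trace} and Lemma \ref{lm:fibre}(i) we have $\pi[V_p]=O(p)$. In particular, $\pi$ is onto.

If $q\in\pi[V_b]$, then $h_{J(q)}(b)\ne0$, so there is $p\in B_{J(q)}$ with $e(p)\le b$. Then $q\in O(p)\subs\pi[V_b]$. Thus $\pi$ is open, and consequently $Y$ has no isolated points.

Finally, let $c:Y\to\delta$. There are fewer than $\lambda$ pairs $\<q,\gamma\>\in Q\times\delta$. Starting from $\mathbf1$, build a $\le^*$-decreasing sequence by applying Lemma \ref{lm:fibre}(iii) successively to each of the sets
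$$\{u\in P_{J(q)}:c(h_{J(q)}^{-1}[u])=\gamma\}.$$
This is legitimate because all the conditions involved have empty stem, and so belong to every $B_J$. Let $p$ be a $\le^*$-lower bound. Then $\pi[V_p]=Q$, and by \eqref{eq:trace} the function $c$ is constant on each $V_p\cap Y_q$. So $\pi$ is $\delta$-canonical.
\end{proof}

\section{The consistency of CC}

We obtain $R(\lambda)$ by a Laver preparation with Prikry type forcings. Preparations of this kind go back to Gitik and Shelah \cite{GS}, and the use of a single direct extension to decide all relevant statements about the tail is a standard device from \cite{Gi}. We need two published tools.

First, by Laver \cite{La}, if $\lambda$ is supercompact then there is $\ell:\lambda\to V_\lambda$ with the following property. For every set $x$ and every cardinal $\theta$ there is an elementary $j:V\to M$ with critical point $\lambda$ such that $j(\lambda)>\theta$, ${}^\theta M\subs M$ and $j(\ell)(\lambda)=x$.

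Second, we use Gitik's Easton support iteration of Prikry type forcings; see \cite[Section 6]{Gi} and \cite[Section 2]{GK}. Let $\<\mathbb P_\alpha,\dot B_\alpha:\alpha<\lambda\>$ be such an iteration, with $\lambda$ Mahlo. Suppose that every non-trivial stage $\alpha$ is inaccessible, that $\mathbb P_\beta\in V_\alpha$ for $\beta<\alpha$, and that $\dot B_\alpha\in V_\lambda$ is forced to be weakly $\alpha$-closed. Then:
\begin{itemize}
\item $\mathbb P_\lambda$ is $\lambda$-c.c., and its conditions have bounded support;
\item for each $\alpha<\lambda$, $\mathbb P_\lambda$ factors as $\mathbb P_{\alpha+1}*\dot{\mathbb R}$, where $\dot{\mathbb R}$ is forced to be of Prikry type and weakly $\beta$-closed, $\beta$ being the next non-trivial stage.
\end{itemize}
Recall also that a weakly $\beta$-closed Prikry type forcing adds no bounded subsets of $\beta$.

\begin{theorem}\label{tm:con}
Suppose that CH holds, $\lambda$ is supercompact, and there are at least $\lambda$ measurable cardinals above $\lambda$. Then there is a generic extension $W$ in which $R(\lambda)$ holds and
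$$(V_\lambda)^W\models\text{ZFC}+\text{CH}+\text{CC}+\text{``there is a proper class of measurables''}.$$
\end{theorem}

\begin{proof}
Define an iteration $\mathbb P=\mathbb P_\lambda$ of the above kind as follows. Stage $\alpha$ is trivial unless $\alpha$ is inaccessible, $\ell[\alpha]\subs V_\alpha$, and $\ell(\alpha)=\<\dot B,\theta\>$, where $\theta$ is an ordinal and $\dot B$ is a $\mathbb P_\alpha$-name for a weakly $\alpha$-closed Prikry type forcing. In that case put $\dot B_\alpha=\dot B$.

Let $G\subs\mathbb P$ be generic and let $W=V[G]$. By the quoted facts, CH holds in $W$ and $\lambda$ is still inaccessible. Since $|\mathbb P|\le\lambda$, the measurable cardinals above $\lambda$ remain measurable by \cite{LS}.

\smallskip

We verify $R(\lambda)$. Let $B\in W$ be a weakly $\lambda$-closed Prikry type forcing, and put $\mathcal D=\mathcal D_\lambda(B)$. We may assume that the underlying set of $B$ is an ordinal $\beta$. Take a name $\dot B$ for $B$ that is forced by every condition to be such a forcing. Choose $\theta=|V_\theta|>\lambda,\beta$ with $\dot B\in V_\theta$. Then every subset of $\mathcal D$ in $W$ has a name in $V_\theta$.

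Choose $j:V\to M$ as in Laver's theorem, with $j(\ell)(\lambda)=\<\dot B,\theta\>$. As $V_\theta\subs M$, we have
$$j(\mathbb P)\cong\mathbb P*\dot B*\dot{\mathbb R}$$
in $M$. Here $\dot{\mathbb R}$ is of Prikry type and weakly $\theta^+$-closed, because the next non-trivial stage after $\lambda$ is above $\theta$. Also, $W$ and $M[G]$ have the same $\RO(B)$.

Conditions of $\mathbb P$ have bounded support. So whenever $H*H'$ is $B*\dot{\mathbb R}$-generic over $W$, the embedding lifts to
$$j:W\to M[G*H*H'].$$
Since $j\restriction\beta\in M$, the set $j[H]$ belongs to $M[G*H]$. It is a directed subset of $j(B)$ of size less than $j(\lambda)$. Hence $j[H]\in j(\mathcal D)$.

The family $\<j(\dot S):\dot S\in V_\theta\text{ is a }\mathbb P\text{-name}\>$ lies in $M$ and has size at most $\theta$. So in $M[G*H]$ a single condition of $\mathbb R$ decides all the statements ``$j[H]\in j(\dot S)$''. Fix in $M[G]$ a $B$-name $\dot r$ for such a condition. For $S=\dot S^G\subs\mathcal D$, let $\Phi(S)\in\RO(B)$ be the Boolean value, computed in $M[G]$, of the statement
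$$\dot r\Vdash_{\mathbb R}j[\dot H]\in j(\dot S).$$
Whenever $H*H'$ is generic over $W$ and $\dot r^H\in H'$, we have
\begin{equation}\label{eq:seed}
\Phi(S)\text{ belongs to the ultrafilter generated by }H\quad\text{iff}\quad j[H]\in j(S).
\end{equation}
In particular, $\Phi(S)$ does not depend on the name $\dot S$, and $\Phi\in W$.

The lifted $j$ has critical point $\lambda$, so it commutes with complements in $\mathcal D$ and with unions of sequences in $W$ of length less than $\lambda$. As \eqref{eq:seed} holds for every generic $H$, the map $\Phi$ preserves these operations. Finally, $p\in H$ implies $j(p)\in j[H]$, so $\Phi(\{D:p\in D\})\ge e(p)$. This proves $R(\lambda)$.

\smallskip

By Theorem \ref{tm:cover}, in $W$ every space $Q\in V_\lambda$ is, for every $\delta<\lambda$, a $\delta$-canonical image of a 0-dimensional $T_2$-space. It remains to find such a space inside $V_\lambda$, and to find measurable cardinals cofinally below $\lambda$.

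Both assertions follow from the next reflection property. Suppose that $a\in(V_\lambda)^W$ and that $(V_\eta)^W\models\psi(a)$ for some limit ordinal $\eta$. Then the same holds for some limit $\eta<\lambda$. To see this, take $j$ as above, with $B$ trivial and $\theta>|V_\eta|^W$. The forcing $\mathbb R$ adds no subsets of $\theta$, so the target model of the lifted embedding has the same $V_\eta$ as $W$. Since $\eta<j(\lambda)$ and $j(a)=a$, the property follows by elementarity.

Apply this to the statements ``there is a $\delta$-canonical map from a 0-dimensional $T_2$-space onto $Q$'' and ``there is a measurable cardinal above $\alpha$'', for $\alpha<\lambda$. Whether a given object witnesses one of them is computed correctly in every $V_\eta$, with $\eta$ a limit ordinal, that contains the object. As $\lambda$ is inaccessible in $W$, the model $(V_\lambda)^W$ is as required.
\end{proof}

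A supercompact cardinal is a regular limit of measurable cardinals. So if there are two supercompact cardinals, then the smaller one has as many measurables above it as Theorem \ref{tm:con} requires. By \cite{LS}, CH can be arranged by a preliminary small forcing. Theorems \ref{tm:transfer} and \ref{tm:powers} now give the results announced in the introduction.

\begin{corollary}\label{co:main}
If it is consistent that there are two supercompact cardinals, then the following statements are jointly consistent with ZFC.
\begin{enumerate}[(i)]
\item There is a neat 0-dimensional $T_2$-space $X$ such that, for every $n\ge1$, the power $X^n$ is $n!$-resolvable but not $(n!+1)$-resolvable.

\smallskip

\item For every family $\{Q_k\}$ of spaces there are 0-dimensional $T_2$-spaces $Y_k$ and continuous open surjections $Y_k\to Q_k$ such that, for every non-empty finite $F$ and every cardinal $\tau$, the product $\prod_{k\in F}Y_k$ is $\tau$-resolvable iff $\prod_{k\in F}Q_k$ is.
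\end{enumerate}
\end{corollary}

The case $n=2$ of (i) answers (Q1) and (Q2). Taking $\tau=n!+1$, the same space answers (Q3) for every $n\ge2$.

Our hypotheses for the Hausdorff and the Tychonov examples are far apart, and we do not claim that either is optimal.

\begin{problem}
What is the consistency strength of the existence of a neat Hausdorff space whose square is not 3-resolvable? Is it higher for regular spaces?
\end{problem}

The cardinality of each of our neat Hausdorff examples is the supremum of an $\omega$-sequence of measurable cardinals. Lipin's question from \cite{Li1} about spaces of size $\aleph_\omega$ therefore remains open, as does the following.

\begin{problem}
Can a neat Hausdorff space of regular cardinality have a square that is not 3-resolvable?
\end{problem}

\end{document}
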